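\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\tJ}{\widetilde{\mathcal J}}
\newcommand{\bM}{\mathbf M}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
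\renewcommand{\Im}{\operatorname{Im}}

\title{Irregular $\SLE_4$ martingales of arbitrary Poincar\'e rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a local martingale for $\SLE_4$ to every holomorphic $\mathfrak{sl}_2(\C)$ linear system, with no assumption on its singularities. It is built from a Fredholm determinant and stays finite at the zeros of the tau-function. For poles of any order, unramified or generically ramified, it is the product of the isomonodromic tau-function, the fundamental solution, and an explicit factor given by Grunsky coefficients of the Loewner map. This extends the double-pole theorem of Desiraju, Korzhenkova, and Peltola and solves a problem left open in their work. We also show that these observables are in general not true martingales: for poles in general position, their running supremum loses all positive moments once the curve has had time to reach an irregular singularity.
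\end{abstract}

\tableofcontents

\section{Introduction}

Chordal $\SLE_4$ is linked to isomonodromic deformations of rank two linear systems by a family of local martingales. Dub\'edat~\cite{Dub} found them for systems with simple poles. Desiraju, Korzhenkova, and Peltola~\cite{DKP} recently treated double poles with diagonalizable leading coefficient. For higher order poles they predicted a covariance factor involving higher Schwarzians, and left the construction open~\cite[Section~3.4]{DKP}.

We carry out the construction for poles of every order, including ramified ones (Theorem~\ref{thm:explicit}). It is a special case of a result that needs no hypothesis on the singularities (Theorem~\ref{thm:general}). We then ask whether these processes are true martingales, as applications by optional stopping would require. In general they are not, and we find the time at which the martingale property fails (Theorem~\ref{thm:moments}).

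\subsection{Schramm-Loewner evolution}

A continuous function $Z$ with $Z_0=0$ drives the Loewner flow
\[
\partial_t g_t(z)=\frac{2}{g_t(z)-Z_t},\qquad g_0(z)=z .
\]
We write $f_t=g_t-Z_t$ for the centered maps. Chordal $\SLE_4$ is the case $Z=2B$, with $B$ a standard Brownian motion. It is generated by a simple curve $\gamma$ that stays in the upper half-plane $\bH$ at positive times and almost surely misses any given non-zero point~\cite{RS}. Let $\hat K_t$ be the union of $\gamma[0,t]$ and its mirror image. Then $g_t$ maps $\hat\C\setminus\hat K_t$ conformally onto the complement of a real segment containing $Z_t$.

\subsection{Isomonodromic deformations and tau-functions}

Consider the system $Y'=AY$, $Y(0)=\one$, with Lax matrix
\begin{equation}\label{eq:A}
A(z)=\sum_{i=1}^n\sum_{k=0}^{r_i}\frac{A_{i,k}}{(z-\lambda_i)^{k+1}},\qquad A_{i,k}\in\mathfrak{sl}_2(\C),
\end{equation}
where the $\lambda_i\in\C\setminus\{0\}$ are distinct. Put $q=\frac12\Tr A^2$, so that $A^2=q\one$. We call the pole $\lambda_i$ \emph{reduced} in the following three cases, and attach to it an integer $e_i$ and an index set $I_i$.
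\begin{itemize}
\item $r_i=0$. Here $e_i=1$ and $I_i=\{0\}$.
\item $r_i\ge1$ and $q$ has a pole of order $2r_i+2$; that is, $A_{i,r_i}$ is non-zero and diagonalizable. Here $e_i=1$ and $I_i=\{0,1,\dots,r_i\}$.
\item $r_i\ge1$ and $q$ has a pole of order $2r_i+1$. This is the generic case with nilpotent $A_{i,r_i}$, and the singularity is ramified. Here $e_i=2$ and $I_i=\{\frac12,\frac32,\dots,r_i-\frac12\}$.
\end{itemize}
For $r_i\ge1$, fix a branch $\sigma_i$ of $\sqrt q$ near $\lambda_i$ and define the \emph{Birkhoff invariants} $s_{i,k}=\Res_{\lambda_i}(z-\lambda_i)^k\sigma_i$, $k\in I_i$. For $r_i=0$, let $s_{i,0}$ be an eigenvalue of $A_{i,0}$. Set
\[
\theta_i(z)=\sum_{k\in I_i}s_{i,k}(z-\lambda_i)^{-k-1}.
\]
The exponents $\alpha_i=s_{i,0}$ are constants. The deformation parameters are $\boldsymbol\lambda=(\lambda_i)$ and $\boldsymbol s=(s_{i,k})_{k>0}$. With $(\cdot)_{i,-}$ denoting the polar part at $\lambda_i$, the isomonodromic solution $Y(z,\boldsymbol\lambda;\boldsymbol s)$ and the tau-function satisfy
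\begin{equation}\label{eq:JMU}
\begin{aligned}
\partial_{\lambda_i}Y&=-(A)_{i,-}\,Y, &\qquad \partial_{s_{i,k}}Y&=-\tfrac1k\big((z-\lambda_i)^{-k}A/\sigma_i\big)_{i,-}\,Y,\\
\partial_{\lambda_i}\log\tau&=\Res_{\lambda_i}q, &\qquad \partial_{s_{i,k}}\log\tau&=\tfrac2k\Res_{\lambda_i}(z-\lambda_i)^{-k}\sigma_i .
\end{aligned}
\end{equation}
We normalize $\tau=1$ at the initial point. These are the equations of Jimbo, Miwa, and Ueno~\cite{JMU} in the spectral form of~\cite{BHH}, which is also the form used in~\cite{DKP}. For nilpotent leading coefficients see~\cite{BM}. Their solvability is a by-product of Section~\ref{sec:evol}.

\subsection{$\SLE_4$ observables and related work}

For simple poles, the observable of~\cite{Dub} is $\prod_i g_t'(\lambda_i)^{\alpha_i^2}\,\tau\,Y(Z_t)$, with $\tau$ and $Y$ evaluated along the flow. For unipotent local monodromies it leads to a formula for $\tau$ as a $\mathrm{CLE}_4$ expectation~\cite{Dub,BC}. The extension to double poles is~\cite[Theorem~1.2]{DKP}, and we know of no result beyond it.

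Our proofs borrow several ideas. Bauer and Bernard~\cite{BB} related SLE martingales to Virasoro modules. Ben-Zvi and Frenkel~\cite{BZF} described isomonodromy as an action of vector fields at the poles, generated by $\Tr A^2$. Our determinant is of Segal--Wilson type~\cite{SW} and is close in form to the Widom constants of~\cite{CGL}. Friedrich~\cite{Fri} placed Loewner chains in the same Grassmannian by means of Grunsky matrices. Holomorphy of $\tau$ in the unramified case goes back to Miwa~\cite{Miwa}; see also Palmer~\cite{Pal}.

\subsection{Summary of main results}

\subsubsection{Loewner evolution of Birkhoff invariants}

We let the one-form $\theta_i\ud z$ be pushed forward by $g_t$, and keep its polar part. Thus $\Lambda_t^i=g_t(\lambda_i)$ and
\begin{equation}\label{eq:S}
S_t^{i,k}=\Res_{z=\lambda_i}\big(g_t(z)-g_t(\lambda_i)\big)^k\theta_i(z),\qquad k\in I_i .
\end{equation}
All branches are chosen continuously in $t$. Equivalently (see Section~\ref{sec:birkhoff}),
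\begin{equation}\label{eq:Sdot}
\partial_tS_t^{i,k}=-2k\sum_{l\in I_i,\ l\ge k}\frac{S_t^{i,l}}{(Z_t-\Lambda_t^i)^{l-k+2}} .
\end{equation}
For the top invariant this is~\cite[Theorem~1.1]{DKP}. The lower invariants are coupled to the higher ones, and this coupling cannot be omitted (Remark~\ref{rem:diag}).

\subsubsection{Irregular SLE martingales}

For a conformal germ $g$ at $\lambda_i$, put $\hat g(\xi)=(g(\lambda_i+\xi^{e_i})-g(\lambda_i))^{1/e_i}$. Its Grunsky coefficients are defined by
\[
\log\frac{\hat g(\xi)-\hat g(\xi')}{\xi-\xi'}=\sum_{a,b\ge0}\mathfrak g^i_{a,b}(g)\,\xi^a\xi'^b ,
\]
and the covariance factor is
\begin{equation}\label{eq:F}
F(g)=\prod_{i=1}^n\exp\Big(e_i\sum_{k,l\in I_i}s_{i,k}\,s_{i,l}\;\mathfrak g^i_{e_ik,\,e_il}(g)\Big).
\end{equation}

\begin{thm}\label{thm:explicit}
Let all poles of~\eqref{eq:A} be reduced, of arbitrary orders. Then $\tau$ and $\tau Y$ continue holomorphically along the $\SLE_4$ flow, and
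\[
M_t=F(g_t)\;\tau(\boldsymbol\Lambda_t;\boldsymbol S_t)\;Y(Z_t,\boldsymbol\Lambda_t;\boldsymbol S_t),\qquad 0\le t<\infty,
\]
is a continuous matrix-valued local martingale.
\end{thm}

Write $\mathscr A=g''/g'$ and $\mathscr S=\mathscr A'-\frac12\mathscr A^2$, evaluated at the pole. An unramified triple pole contributes to $\log F$ the amount
\[
\alpha^2\log g'+\alpha s_1\mathscr A+\frac{s_1^2}{6}\mathscr S
+\alpha s_2\Big(\frac{\mathscr S}{3}+\frac{\mathscr A^2}{4}\Big)+\frac{s_1s_2}{12}\mathscr S'+\frac{s_2^2}{120}\big(\mathscr S''-\mathscr S^2\big).
\]
The first three terms are the factor of~\cite{DKP}. A ramified double pole contributes $\frac12s_{1/2}^2\mathscr A$. The corresponding confluent BPZ equation is Corollary~\ref{cor:BPZ}, and the $\SLE_4(-2)$ version is Theorem~\ref{thm:rho}.

The singularities in fact play no role in the martingale property. Let $\Omega\ni0$ be open, let $A\colon\Omega\to\mathfrak{sl}_2(\C)$ be holomorphic, and let $T_\Omega=\inf\{t:\hat K_t\not\subset\Omega\}$. For $t<T_\Omega$, take a smooth Jordan curve $\Gamma$ around $\hat K_t$ whose closed interior lies in $\Omega$, and solve $Y'=AY$, $Y(0)=\one$, there. Consider the Riemann--Hilbert problem
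\begin{equation}\label{eq:RH}
Y^g\circ g=\Phi\,Y\quad\text{on }\Gamma,\qquad\Phi(\infty)=\one,
\end{equation}
for $g=g_t$, with $\Phi$ holomorphic outside $\Gamma$ and $Y^g$ holomorphic inside $g(\Gamma)$. On row vectors $f\in L^2(\Gamma;\C^2)$ define
\begin{equation}\label{eq:ops}
\begin{aligned}
\K f(x)&=\oint_\Gamma f(y)\,\frac{Y(y)^{-1}Y(x)-\one}{y-x}\,\frac{\mathrm dy}{2\pi\ii},\\
\G f(x)&=\oint_\Gamma f(y)\Big(\frac{g'(y)}{g(y)-g(x)}-\frac1{y-x}\Big)\frac{\mathrm dy}{2\pi\ii},
\end{aligned}
\qquad\quad\T^g=\det(1+\K\G).
\end{equation}

\begin{thm}\label{thm:general}
For every such $A$, the problem~\eqref{eq:RH} is uniquely solvable when $\T^{g_t}\neq0$. The process $M_t=\T^{g_t}\,Y^{g_t}(Z_t)$ extends continuously across the zeros of $\T^{g_t}$ and is a local martingale for $\SLE_4$ on $[0,T_\Omega)$. In the setting of Theorem~\ref{thm:explicit}, the two processes $M$ coincide.
\end{thm}

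If $A$ is meromorphic on $\C$ and regular at $0$, then $T_\Omega=\infty$ almost surely. So resonant and degenerate poles are covered, as is an irregular singularity at the target point $\infty$.

\subsubsection{True and strict local martingales}

Since $\Im\gamma(t)\le2\sqrt t$, the set $\hat K_t$ cannot reach $\lambda_i$ before the time $t_i=(\Im\lambda_i)^2/4$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm.

\begin{thm}\label{thm:moments}
Let $A$ be of the form~\eqref{eq:A}, and let $M$ be as in Theorem~\ref{thm:general}.
\begin{enumerate}
\item[(a)] If $T<\min_it_i$, then $M$ is a martingale on $[0,T]$, with finite moments of all orders.
\item[(b)] Let $\lambda_1\notin\R$ be a reduced pole with $r_1\ge1$. Assume that either \textup{(i)} $\bar\lambda_1$ is not a pole, or \textup{(ii)} $A$ is anti-Hermitian on $\R$. Then
\[
\E\Big[\sup_{t\le T}\|M_t\|^p\Big]=\infty\qquad\text{for all }T>t_1\text{ and all }p>0 .
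\]
In particular, $M$ is not a martingale on $[0,T]$.
\end{enumerate}
\end{thm}

Part (b) holds however small the coefficients of $A$ are, and it is new also for double poles. Some assumption at $\bar\lambda_1$ is needed for the moment statement (Remark~\ref{rem:mirror}). We do not know whether $M$ can be a true martingale beyond $t_1$ when both (i) and (ii) fail.

\section{Loewner evolution of connections and Birkhoff invariants}\label{sec:evol}

This section is deterministic. We first study~\eqref{eq:RH} for a general $Y$, then specialize to rational $A$, and finally to reduced poles.

\subsection{The Riemann--Hilbert problem and its determinant}

Let $\Gamma$ be a smooth, positively oriented Jordan curve, and let $Y$ be holomorphic and $\mathrm{SL}_2(\C)$-valued near its closed interior. Call $g$ \emph{admissible} if it is univalent near the closed exterior and $g(z)-z$ is holomorphic at $\infty$. The kernels in~\eqref{eq:ops} are smooth, so $\K$ and $\G$ are trace class. Recall that $\det(1+X)$ and $\det(1+X)(1+X)^{-1}$ are entire functions of a trace class operator $X$~\cite[Chapters~3 and~5]{Sim}.

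\begin{lem}\label{lem:RH}
If $\T^g\ne0$, then~\eqref{eq:RH} has a unique solution, and $\det Y^g=1$. For $w,w'$ inside $g(\Gamma)$, the functions
\[
M^g(w)=\T^g\,Y^g(w)\qquad\text{and}\qquad\T^g\,Y^g(w')^{-1}Y^g(w)
\]
extend holomorphically in $(Y,g,w,w')$ across $\{\T^g=0\}$.
\end{lem}

\begin{proof}
Split $L^2(\Gamma;\C^2)=H_+\oplus H_-$ into the Hardy spaces of the interior and the exterior, the latter vanishing at $\infty$. Let $P$ be the Cauchy projection onto $H_+$. Composition with $g$ carries the two Hardy spaces of $g(\Gamma)$ onto $H_-$ and a space $H_+^g$. The projection onto $H_+^g$ along $H_-$ is $P+\G$. Hence $\G$ vanishes on $H_-$, takes values in $H_-$, and $H_+^g=(1+\G)H_+$.

Similarly, $Qf=P(fY^{-1})Y$ is the projection onto $H_+$ along $H_-Y$, and $Q=P+\K$. So $\K$ takes values in $H_+$, and
\begin{equation}\label{eq:Q}
Q(1+\G)u=(1+\K\G)u,\qquad u\in H_+ .
\end{equation}
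Let $\T^g\neq0$. For a constant row vector $e$, put $f=(1+\G)(1+\K\G)^{-1}(eY)\in H_+^g$. By~\eqref{eq:Q} we have $Qf=eY$, that is, $fY^{-1}\in e+H_-$. Thus $eY^g\circ g=f$ and $e\Phi=fY^{-1}$ solve~\eqref{eq:RH}. They are holomorphic across the contours because the kernels are. Liouville's theorem gives $\det Y^g=1$, and then uniqueness.

Let $\K^g$ be the operator $\K$ of the pair $(g(\Gamma),Y^g)$, transported to $\Gamma$. On $H_-$ it is the projection onto $H_+^g$ along $H_-\Phi Y=H_-Y$. So~\eqref{eq:Q} gives
\begin{equation}\label{eq:Kg}
\K^g=(1+\G)(1+\K\G)^{-1}\K\quad\text{on }H_- .
\end{equation}
Moreover, $\K^g$ sends $e/(g-w')\in H_-$ to the function $w\mapsto e\,k^g(w,w')$, where
\[
k^g(w,w')=\frac{Y^g(w')^{-1}Y^g(w)-\one}{w'-w}.
\]
Both functions in the statement are therefore obtained by applying Cauchy's formula on $g(\Gamma)$ to expressions linear in $\T^g(1+\K\G)^{-1}$, which is entire.
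\end{proof}

Set $A^g=(Y^g)'(Y^g)^{-1}$ and $q^g=\frac12\Tr(A^g)^2$.

\begin{lem}\label{lem:var}
Let $g$ vary with velocity $\partial g=v\circ g$, and let $\T^g\ne0$. With $P_g$ the Cauchy projection of $g(\Gamma)$,
\begin{equation}\label{eq:var}
\partial Y^g=-P_g(vA^g)\,Y^g,\qquad\partial\log\T^g=-\oint_{g(\Gamma)}v\,q^g\,\frac{\mathrm dw}{2\pi\ii}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating~\eqref{eq:RH} gives $(\partial Y^g)(Y^g)^{-1}+vA^g=(\partial\Phi\,\Phi^{-1})\circ g^{-1}$. The right side is holomorphic outside $g(\Gamma)$ and vanishes at $\infty$. This proves the first formula.

Next, $\partial\G$ vanishes on $H_-$ and takes values in $H_-$. In particular $(\partial\G)\G=0$, so~\eqref{eq:Kg} yields
\[
\partial\log\T^g=\Tr\big[(1+\K\G)^{-1}\K\,\partial\G\big]=\Tr\big[\K^g\,\partial\G\big].
\]
On $g(\Gamma)$, the kernel of $\partial\G$ is $\partial_{w'}\frac{v(w')-v(w)}{w'-w}$. Suppose first that $v(w)=1/(w-z)$ with $z$ inside $g(\Gamma)$. Then $(\partial\G)f(w)=(P_gf)'(z)/(w-z)$, and
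\[
\Tr\big[\K^g\,\partial\G\big]=\Tr\partial_wk^g(w,z)\big|_{w=z}=-\tfrac12\Tr\big[(Y^g)^{-1}(Y^g)''\big](z)=-q^g(z).
\]
A general $v$ is a superposition $v(w)=v(\infty)+\oint\frac{v(z)}{w-z}\frac{\mathrm dz}{2\pi\ii}$ over a contour just inside $g(\Gamma)$. The second formula follows by linearity.
\end{proof}

For Loewner maps nothing depends on the choice of $\Gamma$. Indeed, the Fredholm series consist of iterated contour integrals of holomorphic functions, and $\Gamma$ can be shrunk towards $\hat K_t$. Write $\T_t,Y_t,A_t,q_t$ for the objects attached to $g_t$. With $v(w)=2/(w-Z_t)$, Lemma~\ref{lem:var} becomes
\begin{equation}\label{eq:flow}
\partial_tY_t(w)=-2\,\frac{A_t(w)-A_t(Z_t)}{w-Z_t}\,Y_t(w),\qquad\partial_t\log\T_t=-2q_t(Z_t).
\end{equation}

\subsection{Rational connections and the space of jets}

Let $A$ be as in~\eqref{eq:A}, with all poles outside $\Gamma$. The identity
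\begin{equation}\label{eq:gauge}
A^g(g(z))\,g'(z)=\Phi A\Phi^{-1}+\Phi'\Phi^{-1}
\end{equation}
extends $A^g$ to a rational matrix of the same form, with poles $g(\lambda_i)$. The integrals in~\eqref{eq:var} then reduce to residues, which involve only finitely many derivatives of $g$.

Put $N=2\max_ir_i+1$. Let $\J$ be the space of tuples $j=(j_i)$, where $j_i$ is the $N$-jet of a conformal germ at $\lambda_i$ together with a choice of $\log j_i'(\lambda_i)$, and the values $\Lambda^i=j_i(\lambda_i)$ are distinct and non-zero. Let $\tJ$ be its universal cover, based at the identity. We write tangent vectors as $v\circ j$, where $v=(v_i)$ consists of jets at the points $\Lambda^i$.

\begin{prop}\label{prop:jets}
There are holomorphic functions $\T$ and $\bM$ on $\tJ$, and a meromorphic family $A^j$ of matrices of the form~\eqref{eq:A} with poles $\Lambda^i$, equal to $1$, $\one$, and $A$ at the identity, with the following properties. Let $Y^j$ solve $(Y^j)'=A^jY^j$ with $Y^j(0)=\bM(j)/\T(j)$, and let $q^j=\frac12\Tr(A^j)^2$. Where $\T\ne0$, the family $A^j$ is holomorphic and
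\begin{gather}
\partial_vY^j=-\sum_i(v_iA^j)_{i,-}\,Y^j,\qquad\partial_v\log\T=\sum_i\Res_{\Lambda^i}v_i\,q^j,\label{eq:star}\\
q^j(j_i(z))\,j_i'(z)^2=q(z)+O\big((z-\lambda_i)^{-r_i-1}\big).\label{eq:quad}
\end{gather}
Moreover, $M^{g_t}(Z_t)=\bM(f_t)$, where $f_t$ stands for its jet, lifted along the flow.
\end{prop}

\begin{proof}
Let $\Gamma$ surround $0$ and no pole, and let $g$ range over admissible maps such that $g(\Gamma)$ surrounds $0$. Formulas~\eqref{eq:var} and~\eqref{eq:gauge} give~\eqref{eq:star} and~\eqref{eq:quad}. By~\eqref{eq:star}, the functions $\T^g$ and $M^g(0)$ do not change under variations of $g$ with vanishing jets. This holds off the zero set of $\T^g$, hence by continuity on the whole connected component of the identity. The map from $g$ to its jets is affine and open, by Hermite interpolation in $1/z$. So $\T^g$ and $M^g(0)$ are locally holomorphic functions of the jet, and so is $(\T^g)^2A^g$.

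Taking for $\Gamma$ a small circle, we obtain $\T$, $\bM$, and $A^j$ on a ball around the identity. The radius of this ball depends only on the $\lambda_i$, locally uniformly, and not on the matrices $A_{i,k}$.

Now suppose that these germs have been continued along a path in $\J$ up to some point. Choose $j_1$ very close to that point with $\T(j_1)\neq0$. Apply the local construction to $A^{j_1}$. This gives functions $\T_1,\bM_1,A_1$ of the relative jet $j\circ j_1^{-1}$, on a ball around $j_1$ whose radius is bounded below along the path. Along any curve of jets, \eqref{eq:star} is an ODE for $Y^j(0)$, $\T$, and the coefficients of $A^j$: the last satisfy $\partial A^j=U'+[U,A^j]$ with $U=-\sum_i(v_iA^j)_{i,-}$. By uniqueness,
\[
\T=\T_1\,\T(j_1),\qquad\bM=\bM_1\,\bM(j_1),\qquad A^j=A_1
\]
near $j_1$. This continues the germs by a fixed distance. The monodromy theorem gives functions on $\tJ$, and the identities persist by analyticity.

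Finally, the maps $f_u$, $u\le t$, are admissible for one contour $\Gamma$, and $M^{g_u}(Z_u)=M^{f_u}(0)$. By the first paragraph, the germs at the $f_u$ form the analytic continuation of the germ at the identity.
\end{proof}

Taking $v$ constant in~\eqref{eq:star} shows that $\T$ is translation invariant and that
\begin{equation}\label{eq:transl}
\bM(j-w)=\T(j)\,Y^j(w).
\end{equation}

\subsection{Birkhoff invariants and the covariance factor}\label{sec:birkhoff}

Assume now that all poles are reduced. Formulas~\eqref{eq:S} and~\eqref{eq:F} define functions $S^{i,k}$ and $F$ on $\tJ$.

\begin{prop}\label{prop:factor}
The Birkhoff invariants of $A^j$ are the $S^{i,k}(j)$. The functions $\T/F$ and $Y^j$ depend locally only on $(\boldsymbol\Lambda;\boldsymbol S)$, and they solve~\eqref{eq:JMU}. Thus $\T=F\tau$.
\end{prop}

\begin{proof}
We work at one pole and drop the index $i$. Put $x=w-\Lambda$ and $\nu=1-1/e$. Write $v=v(\Lambda)+\tilde v$ and $\Theta=\sum_kS^kx^{-k-1}$.

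\emph{Invariants.} Let $r\ge1$, and let $\sigma^j$ be the square root of $q^j$. By~\eqref{eq:quad},
\[
\sigma^j(j(z))\,j'(z)=\theta(z)+O\big((z-\lambda)^{-\nu}\big).
\]
Multiplying by $(j(z)-\Lambda)^k$ and taking residues identifies the invariants. Hence $\sigma^j=\Theta+O(x^{-\nu})$. For $r=0$, \eqref{eq:quad} says that $s_0^2$ is constant. Differentiating~\eqref{eq:S} gives
\begin{equation}\label{eq:dS}
\partial_vS^k=k\Res x^{k-1}\tilde v\,\Theta,\qquad\text{that is,}\qquad\tilde v\,\Theta=\sum_{k>0}\frac{\partial_vS^k}{k}\,x^{-k}+O(x^\nu).
\end{equation}
This system is triangular in the coefficients of $\tilde v$, and the top invariant is non-zero. So $j\mapsto(\boldsymbol\Lambda;\boldsymbol S)$ is a submersion. For $v=2/(w-Z)$ we have $\tilde v=-2\sum_{p\ge1}x^p(Z-\Lambda)^{-p-1}$, which gives~\eqref{eq:Sdot}.

\emph{Deformation equations.} Let $r\ge1$. Insert $\sigma^j=\Theta+O(x^{-\nu})$ into $q^j=(\sigma^j)^2$, and use $A^j/\sigma^j=O(x^{-\nu})$. By~\eqref{eq:dS},
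\begin{align*}
(vA^j)_-&=\partial_v\Lambda\,(A^j)_-+\sum_{k>0}\frac{\partial_vS^k}{k}\big(x^{-k}A^j/\sigma^j\big)_-,\\
\Res v\,q^j&=\partial_v\Lambda\,\Res q^j+\sum_{k>0}\frac{2\,\partial_vS^k}{k}\Res x^{-k}\sigma^j+\Res\tilde v\,\Theta^2 .
\end{align*}
For $r=0$ both identities are immediate, with empty sums. In view of~\eqref{eq:star}, it remains to show that the pole contributes exactly $\Res\tilde v\,\Theta^2$ to $\partial_v\log F$.

\emph{Covariance factor.} For a power series $u(\xi)$, let $\langle u\rangle=\sum_{k\in I}s_k\,[\xi^{ek}]u$. Then $\langle\hat g^a\rangle=S^{a/e}$ if $a/e\in I$, and $\langle\hat g^a\rangle=0$ otherwise. The contribution of the pole to $\log F$ is $e$ times the result of applying $\langle\cdot\rangle$ in both variables to
\[
L(\xi,\xi')=\log\frac{\hat g(\xi)-\hat g(\xi')}{\xi-\xi'}.
\]
By linearity we may take $\tilde v=x^{p+1}$ with $p\ge0$. Then $\partial_v\hat g=\hat g^{ep+1}/e$, so $e\,\partial_vL=\sum_{a+b=ep}\hat g(\xi)^a\hat g(\xi')^b$. The contribution to $\partial_v\log F$ is therefore $\sum_{k+l=p}S^kS^l=\Res\tilde v\,\Theta^2$.
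\end{proof}

Let $\Theta_{i,t}$ be the function $\Theta$ at $\Lambda_t^i$. Its square is rational and is $O(w^{-2})$ at infinity. Taking $v=2/(w-Z_t)$ in the last step gives the integral form
\begin{equation}\label{eq:Fint}
F(g_t)=\exp\Big(-2\sum_{i=1}^n\int_0^t\Theta_{i,u}(Z_u)^2\ud u\Big).
\end{equation}

\section{Irregular $\SLE_4$ martingales}

\subsection{Martingale observables with general singularities}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:RH}, the process $M_t=M^{g_t}(Z_t)$ is adapted and continuous on $[0,T_\Omega)$. As long as $\T_t\ne0$, the field $Y_t(w)$ is $C^1$ in $t$ and holomorphic in $w$ near $Z_t$. Evaluate $A_t$, $A_t'$, and $q_t$ at $Z_t$. It\^o's formula, \eqref{eq:flow}, and $Y_t''=(A_t'+q_t\one)Y_t$ give
\begin{equation}\label{eq:Ito}
\mathrm d\big[Y_t(Z_t)\big]=\Big(A_t\ud Z_t+2(A_t'+q_t\one)\ud t-2A_t'\ud t\Big)Y_t(Z_t).
\end{equation}
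The terms with $A_t'$ cancel, which is where $\kappa=4$ enters. Since $\mathrm d\log\T_t=-2q_t\ud t$, we obtain $\mathrm dM_t=2A_tM_t\ud B_t$ up to the first zero of $\T_t$.

To pass the zeros, replace $A$ by $aA$ with $a\in\C$. The resulting processes $\T_t^a$ and $M_t^a$ are jointly continuous and entire in $a$, and $\T_t^0=1$. Let $\rho_n$ be the first time at which
\[
t\ge n,\quad\text{or}\quad\operatorname{dist}(\hat K_t,\C\setminus\Omega)\le\tfrac1n,\quad\text{or}\quad\max_{|a|\le2}\big(|\T_t^a|+\|M_t^a\|\big)\ge n .
\]
Then $\rho_n\uparrow T_\Omega$. Let $n\geq 3$. By the Schwarz lemma, $|\T_t^a-1|\le(n+1)|a|/2$ for $t\le\rho_n$. So for $|a|<1/(n+1)$ no zero occurs, and $M^a_{t\wedge\rho_n}$ is a bounded martingale. For $s<t$ and an event $E$ determined by time $s$, the function
\[
a\mapsto\E\big[(M^a_{t\wedge\rho_n}-M^a_{s\wedge\rho_n})\,1_E\big]
\]
is holomorphic for $|a|<2$ and vanishes near $0$. Hence it vanishes at $a=1$, and $M$ is a local martingale. The last assertion of the theorem is proved next.
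\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Proposition~\ref{prop:factor} and~\eqref{eq:transl}, we have $\tau=\T/F$ and $\tau Y(z)=\bM(j-z)/F(j)$. These are holomorphic along the flow. By Proposition~\ref{prop:jets}, the process in the statement equals $\bM(f_t)=M^{g_t}(Z_t)$, which is a local martingale on $[0,T_\Omega)=[0,\infty)$.
\end{proof}

\begin{remark}\label{rem:diag}
The outline in~\cite[Section~3.4]{DKP} applies the diagonal law $\partial_tS^k=-2kS^k/(Z-\Lambda)^2$ to all invariants. That law cannot replace~\eqref{eq:Sdot}. Take one pole with $r=2$ and $A=\theta\,\mathrm{diag}(1,-1)$, so that $Y$ is the exponential of a primitive of $A$. Under the diagonal law, the traceless part of the drift of $(\mathrm dY)Y^{-1}$ is $-2S_t^{1,2}(Z_t-\Lambda_t)^{-4}\,\mathrm{diag}(1,-1)$. No scalar factor of finite variation can cancel it.
\end{remark}

Next consider $\SLE_4(-2)$ with force point $\xi\in\R\setminus\{0\}$. Here $\Xi_t=g_t(\xi)$ and $\mathrm dZ_t=2\ud B_t+2\ud t/(\Xi_t-Z_t)$, up to the collision time $T_\xi$. The double-pole case of the next result is~\cite[Theorem~3.2]{DKP}.

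\begin{thm}\label{thm:rho}
Suppose that $\Omega$ contains the segment from $0$ to $\xi$. Then $\T_t\,Y_t(\Xi_t)^{-1}Y_t(Z_t)$ is a local martingale for $\SLE_4(-2)$ on $[0,T_\xi\wedge T_\Omega)$. For reduced poles, $\T_t=F(g_t)\,\tau(\boldsymbol\Lambda_t;\boldsymbol S_t)$.
\end{thm}

\begin{proof}
Choose $\Gamma$ around the tree formed by $\hat K_t$ and the segment. By~\eqref{eq:flow},
\[
\mathrm d\big[Y_t(\Xi_t)\big]=\frac{2A_t(Z_t)}{\Xi_t-Z_t}\,Y_t(\Xi_t)\ud t .
\]
In the product $Y_t(\Xi_t)^{-1}Y_t(Z_t)$, this cancels the contribution of the drift of $Z$ to~\eqref{eq:Ito}. The remaining drift cancels against $\mathrm d\log\T_t$. The zeros of $\T_t$ are handled as before, using the second function in Lemma~\ref{lem:RH}.
\end{proof}

\subsection{Confluent BPZ partial differential equations}

\begin{cor}\label{cor:BPZ}
For reduced poles, the matrix $\mathscr Z=\tau(\boldsymbol\lambda;\boldsymbol s)\,Y(z,\boldsymbol\lambda;\boldsymbol s)$ solves
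\[
\bigg[\partial_z^2-\sum_{i=1}^n\bigg(\frac{\partial_{\lambda_i}}{z-\lambda_i}+\sum_{\substack{k,l\in I_i\\0<k\le l}}\frac{k\,s_{i,l}\,\partial_{s_{i,k}}}{(z-\lambda_i)^{l-k+2}}+\theta_i(z)^2\bigg)\bigg]\mathscr Z=0 .
\]
\end{cor}

\begin{proof}
For $v(w)=2/(w-z)$, \eqref{eq:star} gives $\partial_v(\T Y^j)(z)=-2\,\partial_z^2(\T Y^j)(z)$. Substitute $\T=F\tau$, and use~\eqref{eq:Sdot} and~\eqref{eq:Fint}.
\end{proof}

For double poles this is the equation of~\cite[Theorem~1.3]{DKP}.

\section{Moments of the observable}

We now prove Theorem~\ref{thm:moments}. Throughout, $M_t=\bM(f_t)$.

\subsection{Before the curve can reach a pole}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(a)]
The Loewner equation gives $(\Im\Lambda_t^i)^2\ge(\Im\lambda_i)^2-4t$. So for $t\le T$, the jets of $2/(w-Z_t)$ at the $\Lambda_t^i$ are bounded uniformly in $Z$, and so are the derivatives $\partial_t\log(\Lambda_t^i-\Lambda_t^k)$. The jet of $g_t$ thus moves with bounded speed in a compact subset of $\J$, and its lift stays in a fixed compact subset of $\tJ$. Choose $R$ exceeding all possible values of $|\Lambda_t^i|+1$.

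Let $j$ be close to the jet of $g_t$, with $\T(j)\neq0$. Integrate~\eqref{eq:star} along a perturbation of the Loewner path that avoids the zeros of $\T$. This shows that $Y^j(w)Y(w)^{-1}$ is holomorphic on $\{|w|\ge R\}\cup\{\infty\}$, starting from either real half-line. By~\eqref{eq:transl} and the maximum principle, $\bM(j-w)Y(w)^{-1}$ is bounded there by its maximum on $|w|=R$, which is bounded by compactness. By continuity, the same bound holds when $\T(j)=0$.

Since $A=O(1/w)$, the solution $Y$ grows at most polynomially on $\R$. Therefore $\|M_t\|\le C(1+|Z_t|)^C$ for $t\le T$, which proves the claim.
\end{proof}

\subsection{Two lemmas}

Let $\lambda_1$ be as in part (b), and write $q(z)\sim q_0(z-\lambda_1)^{-m}$. Then $q_0\ne0$ and $m\ge2r_1+1\ge3$. The first lemma says that $\bM$ is an exact exponential in one direction. It corresponds to the eigenvector property of irregular states in conformal field theory~\cite{GT}.

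\begin{lem}\label{lem:Whit}
Let $j^a$ be obtained from $j$ by composing $j_1$ with the time-$a$ flow of the vector field $(w-\Lambda^1)^{m-1}$, where $a\in\C$. Then
\[
\bM(j^a)=\exp\big(a\,q_0\,j_1'(\lambda_1)^{m-2}\big)\,\bM(j).
\]
\end{lem}

\begin{proof}
The flow fixes $\Lambda^1$ and $j_1'(\lambda_1)$. Since $m-1\ge r_1+1$, the first formula in~\eqref{eq:star} shows that $Y^j$ is constant along it. By~\eqref{eq:quad}, the residue in the second formula is $q_0\,j_1'(\lambda_1)^{m-2}$.
\end{proof}

Let $\J_\R\subset\J$ consist of the jets that commute with complex conjugation at real poles and at conjugate pairs of poles. Let $\tJ_\R$ be its preimage in $\tJ$. In local coordinates it has the form $\C^a\times\R^b\subset\C^{a+b}$. So a holomorphic function on $\tJ$ that vanishes on a non-empty open subset of $\tJ_\R$ is zero. The second lemma is an elementary form of the submersion criterion for positivity of densities~\cite{BAL}.

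\begin{lem}\label{lem:dens}
Let $j_0\in\tJ_\R$ and $\eta>0$. Let $W$ be a driving function on $[0,t]$ that is $C^1$ on no interval and whose flow does not swallow the values of $j_0$. There are $c>0$ and a ball $\mathcal B\subset\tJ_\R$ centered at $f_t^W\circ j_0$ such that, for all $j\in\tJ_\R$ near $j_0$ and all Borel sets $S\subset\mathcal B$,
\[
\mathbb P\big[f_t\circ j\in S,\ \|Z-W\|_\infty<\eta\big]\ge c\,\mathrm{Leb}(S).
\]
\end{lem}

\begin{proof}
The map $\mathcal E(j,W)=f_t^W\circ j$ is smooth for the supremum norm. Its derivative in a direction $h\in C_c^\infty(0,t)$ is $\int_0^th(u)\,\Pi_u\big[2(w-W_u)^{-2}\big]\ud u$. Here $\Pi_u$ is the differential of the flow on jets from time $u$ to time $t$; it is invertible and $C^1$ in $u$.

Suppose that these derivatives are all annihilated by a covector $\pi\ne0$. Then $R(u,z)=\pi\big(\Pi_u[(w-z)^{-2}]\big)$ satisfies $R(u,W_u)\equiv0$. By Hermite interpolation, the real span of the functions $(w-z)^{-k}$, $k\ge2$, realizes every tangent vector of $\J_\R$. So there is a least $k\ge1$ with $\partial_z^kR(u,W_u)\not\equiv0$. The implicit function theorem, applied to $\partial_z^{k-1}R(u,W_u)\equiv0$, makes $W$ a $C^1$ function on some interval. This is a contradiction.

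Hence there are $h_1,\dots,h_d\in C_c^\infty(0,t)$ whose derivatives form a basis. For $(j,Z)$ near $(j_0,W)$, the map $y\mapsto\mathcal E(j,Z+\sum_ky_kh_k)$ sends a small cube diffeomorphically, with bounded Jacobian, onto a set containing a fixed ball $\mathcal B$. The Cameron--Martin densities of these smooth shifts are bounded above and below on bounded sets of paths. Average over $y$ and use that Wiener measure has full support.
\end{proof}

\subsection{After the curve can reach an irregular pole}

The idea is as follows. If a moment were finite, Lemma~\ref{lem:Whit} would force $\bM$ to be exponentially small in $1/\eps$ when the curve comes within distance $\eps$ of $\lambda_1$. In case (ii) this contradicts a lower bound. In case (i) it propagates, by subharmonicity, to $\bM\equiv0$.

\begin{proof}[Proof of Theorem~\ref{thm:moments}(b)]
By reflection we may assume that $\lambda_1\in\bH$. Suppose that $\E\sup_{t\le T}\|M_t\|^p<\infty$ for some $T>t_1$ and $p>0$. Call the poles other than $\lambda_1$ and $\bar\lambda_1$ \emph{outer}. We write a point of $\J_\R$ as $(x,b,o)$, where $x$ is the value at $\lambda_1$, $b$ collects the other coordinates at $\lambda_1$, and $o$ collects the outer jets. We run the SLE in three stages.

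\medskip\noindent\emph{Step 1: approaching the pole.}
Take a smooth simple curve from $0$ that runs close to $\R$ and then almost vertically up to $\lambda_1$, avoiding the outer poles and their mirror images. Its capacity time can be made less than $T$. Stop it just before $\lambda_1$. Then move the driving function very quickly to $\Re\Lambda^1$, and perturb it slightly so that it is $C^1$ on no interval.

We obtain a driving function on some $[0,t_0]$ for which $x_0=f_{t_0}(\lambda_1)$ satisfies $|\arg x_0-\frac\pi2|<\frac\pi{12}$. We can make $y=\Im x_0$ as small as we wish, while $T-t_0$ and the mutual distances between $0$ and the outer values stay bounded below. By Lemma~\ref{lem:dens}, the law of the jet of $f_{t_0}$ under $\SLE_4$ dominates a multiple of Lebesgue measure on a product of small balls
\[
D\times\mathcal B\times O,\qquad D\text{ a disc centered at }x_0 .
\]
Fix a smaller ball $O'\Subset O$.

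\medskip\noindent\emph{Step 2: descending to scale $\eps$.}
Let $\phi_t$ be the centered flow driven by $Z_{t_0+t}-Z_{t_0}$; it is independent of $f_{t_0}$. Put $X=\phi_t(x_0)$ and $\vartheta=\arg X$, and use the clock $\mathrm du=4\sin^2\vartheta\,|X|^{-2}\ud t$. Since $\mathrm d\log X=-2\ud B/X$, the angle $\vartheta$ is a standard Brownian motion in this clock. With $\delta_u=\Im X$, the Loewner equation gives
\[
\mathrm d\log\delta_u=-\frac{\mathrm du}{2\sin^2\vartheta},\qquad\frac{\delta_u}{|\phi_u'(x_0)|}=ye^{-u}.
\]
Let $L=\log(1/\eps)$. Let $E_2$ be the event that $\vartheta\in[\frac\pi3,\frac{2\pi}3]$ up to clock time $L$ and $|\vartheta_L-\frac\pi2|\le\rho/4$, where the small constant $\rho$ is fixed in Step~3. Then $\mathbb P[E_2]\ge\eps^C$. Here and below, $c,C>0$ do not depend on $\eps$, which is small. On $E_2$,
\begin{equation}\label{eq:delta}
-\tfrac23\le\partial_u\log\delta_u\le-\tfrac12 .
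\end{equation}
Write $\phi=\phi_L$ and $\delta=\delta_L$, so that $c\eps^{2/3}\le\delta\le C\eps^{1/2}$. By Koebe's distortion theorem, $\Delta=\phi^{-1}(\D(\ii\delta,\rho\delta))$ lies within $C\eps$ of $x_0$, and $|\phi'|\asymp\delta/\eps$ on $\Delta$.

\medskip\noindent\emph{Step 3: randomizing the last scale.}
Continue for a time $\delta^2t'$, with $t'$ small and fixed. The new centered map is $\psi(w)=\delta\tilde\psi(w/\delta)$, where $\tilde\psi$ is an independent centered $\SLE_4$ map at time $t'$. Apply Lemma~\ref{lem:dens} to a single point $\ii$ and a small driving function. We get $\rho>0$, a small ball $\mathcal H$ of Taylor polynomials, and events $E_3'\subset E_3$ of positive probability with these properties:
\begin{itemize}
\item on $E_3$, the driving function of $\tilde\psi$ is bounded by $1$;
\item for each $w\in\D(\ii,\rho)$, the law on $E_3$ of the Taylor polynomial of $\tilde\psi$ at $w$ dominates $c\,\mathrm{Leb}$ on $\mathcal H$;
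\item on $E_3'$, these polynomials lie in the concentric ball $\frac14\mathcal H$, and $\tilde\psi(\D(\ii,\rho))\subset\D(\ii,\frac14)$.
\end{itemize}

On $E_2\cap E_3$, the part of the evolution after clock time $u$ lasts $O(\delta_u^2)$, and its driving function oscillates by $O(\delta_u)$, with absolute constants. This follows from~\eqref{eq:delta}, since $\mathrm dt\asymp\delta_u^2\ud u$, and the driving function differs by $\Re X$ from the real part of the uncentered image of $x_0$, which moves with speed $2/|X|$. Hence~\cite[Sections~3.4 and~4.1]{Law}
\begin{equation}\label{eq:incr}
\text{the centered map of this part differs from the identity by }O(\delta_u).
\end{equation}
If $y$ was chosen small enough, the total time is thus less than $T$. Also, all jets below lie in one simply connected open subset of $\J$: the value at $\lambda_1$ is in a half-disc of radius $O(y)$ in $\bH$, and the outer values move by $O(y)$. So $\bM$ is single-valued on them.

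\medskip\noindent\emph{Step 4: the moment bound.}
For a jet $h$ at $\phi(x)$, define
\[
I(h,x)=\int_{\mathcal B}\int_{O'}\big\|\bM\big(h\circ\phi\circ(x,b),\ \phi\circ o\big)\big\|^p\ud o\ud b .
\]
In case (ii), the jet at $\bar\lambda_1$ is the mirror image of the one at $\lambda_1$. The map $o\mapsto\phi^{-1}\circ\psi\circ\phi\circ o$ is $O(\delta)$-close to the identity in $C^1(O)$, so its image contains $O'$. The moment assumption, Step~1, and this change of variables give
\[
\E\Big[1_{E_2\cap E_3}\int_DI(\psi,x)\ud^2x\Big]\le C,
\]
where points swallowed by $\psi\circ\phi$ are omitted. We may therefore fix a realization of $\phi$ in $E_2$ with
\begin{equation}\label{eq:mom}
\E\Big[1_{E_3}\int_DI(\psi,x)\ud^2x\Big]\le\eps^{-C}.
\end{equation}
For $x\in\Delta$ and $h\in\mathcal H$, let $h_x$ be the rescaled jet $\phi(x)+\zeta\mapsto\delta h(\zeta/\delta)$. By Step~3,
\begin{equation}\label{eq:mom2}
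\int_\Delta\int_{\mathcal H}I(h_x,x)\ud h\ud^2x\le\eps^{-C}.
\end{equation}

Let $h^a$ be $h$ followed by the time-$a$ flow of $(w-h(0))^{m-1}$. By Lemma~\ref{lem:Whit}, replacing $h$ by $h^a$ multiplies $\bM$ by $\exp\big(aq_0(J/\delta)^{m-2}\big)$, and in case (ii) also by the conjugate factor. Here $J$ is the derivative of $h_x\circ\phi\circ(x,b)$ at $\lambda_1$, so $|J/\delta|\asymp1/\eps$. Having taken $\mathcal B$ and $\mathcal H$ small, we may assume that $\arg J$ varies by less than $\pi/(4m)$ with $(b,h)$. Since $m\ge3$, for each $x\in\Delta$ there is an $a$, of fixed small modulus, such that
\begin{equation}\label{eq:gain}
h^a\in\tfrac12\mathcal H\quad\text{and}\quad I\big((h^a)_x,x\big)\ge e^{c/\eps}\,I(h_x,x)\qquad\text{for all }h\in\tfrac14\mathcal H .
\end{equation}

\medskip\noindent\emph{Step 5: case (ii).}
The flow~\eqref{eq:flow} preserves the relation $A_t(\bar w)^*=-A_t(w)$, by uniqueness for the ODE. So $q_t(Z_t)\le0$ and $\T_t$ is non-decreasing; in particular it never vanishes. Hence $\|\bM\|^2\ge2|\det\bM|=2\T^2\ge2$ at all jets of Loewner maps. By Steps~1 and~3, every jet occurring in $I(h_x,x)$ is a limit of such jets. Thus $I(h_x,x)\ge c$. By~\eqref{eq:gain}, the left side of~\eqref{eq:mom2} is at least $c\,\eps^2e^{c/\eps}$, a contradiction.

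\medskip\noindent\emph{Step 6: case (i).}
Now the integrand of $I$ is $\|\cdot\|^p$ of a function holomorphic in $h$ and $x$, so $\log I$ is plurisubharmonic. By~\eqref{eq:mom}, we can fix $\psi$ in $E_3'$ so that the first bound below holds:
\begin{equation}\label{eq:two}
\int_DI(\psi,x)\ud^2x\le\eps^{-C},\qquad\int_\Delta I(\psi,x)\ud^2x\le e^{-c/\eps}.
\end{equation}
The second bound follows from~\eqref{eq:gain}, the sub-mean value inequality at $h^a$, and~\eqref{eq:mom2}.

Put $\Psi=\psi\circ\phi$ and
\[
\Sigma=\big\{w:\ |\arg w-\tfrac\pi2|<\tfrac{2\pi}5,\ \ \delta/4<|w|<R\big\}.
\]
We claim that if $R$ is small, independently of $\eps$, then $\Psi^{-1}$ maps the $\delta/100$-neighborhood of $\Sigma$ into $D$. Given $w$ there, choose $u\le L$ with $\delta_u\asymp|w|$. By~\eqref{eq:incr}, the point $\phi_u(\Psi^{-1}(w))$ has modulus $O(\delta_u)$, and its imaginary part is at least $\Im w\ge c\delta_u$. It is thus within bounded hyperbolic distance of $\phi_u(x_0)$. By Koebe's theorem and~\eqref{eq:delta},
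\[
|\Psi^{-1}(w)-x_0|\le Ce^{-u}\le CR^{3/2},
\]
which proves the claim. The Loewner equation also gives $|(\Psi^{-1})'(w)|\ge\Im w/\Im\Psi^{-1}(w)\ge c\delta$ there.

Consider the subharmonic function $\ell(w)=\log I(\psi,\Psi^{-1}(w))$. By~\eqref{eq:two} and the sub-mean value inequality for $e^\ell$, we have $\ell\le C\log(1/\eps)$ on $\Sigma$, and $\ell\le-c/\eps$ on a disc of radius $c\delta$ centered at $\psi(\ii\delta)$. The sector has opening $4\pi/5$. So this disc has harmonic measure at least $c\delta^{5/4}\ge c\eps^{5/6}$ in $\Sigma$, seen from any point of $\D(\ii R/2,R/8)$. Therefore
\[
\ell\le C\log(1/\eps)-c\,\eps^{-1/6}\longrightarrow-\infty\qquad\text{uniformly on }\D(\ii R/2,R/8).
\]
By~\eqref{eq:incr}, along a subsequence $\eps\to0$ the maps $\Psi^{-1}$ converge to a univalent map on $\bH$, and the maps $\phi$ converge to a univalent map near the outer values. In the limit, $\bM$ vanishes on a non-empty open subset of $\tJ_\R$. So $\bM\equiv0$, which contradicts $\bM(\mathrm{id})=\one$.

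\medskip
Finally, by Doob's weak-type inequality, the supremum of a continuous martingale on $[0,T]$ has finite moments of every order $p<1$. So $M$ is not a martingale on $[0,T]$.
\end{proof}

\begin{remark}\label{rem:mirror}
For $A(z)=\big((z-\lambda)^{-2}+(z-\bar\lambda)^{-2}\big)\,\mathrm{diag}(1,-1)$, the matrix $M_t$ is diagonal with positive entries. These are positive local martingales, so their suprema have finite moments of every order $p<1$. The moment statement in Theorem~\ref{thm:moments}(b) therefore needs some hypothesis at $\bar\lambda_1$.
\end{remark}

\end{document}
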